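# Finiteness of the moduli map for hyperplane sections of hypersurfaces and K3s

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hyperplane sections of a smooth complex hypersurface of degree $d\ge4$ are known to vary maximally in moduli. We study the moduli map at every smooth section of every smooth hypersurface. Its fibres have dimension at most one, and we determine exactly when it is a finite morphism. For $d\ge5$ it contracts only finitely many curves. For $d\ge7$ we classify the smooth hypersurfaces that can occur infinitely often as a hyperplane section. We also classify the genus two curves that move isotrivially in the polarisation of a degree two K3 surface, and settle three open cases of quasi-finiteness for K3 surfaces of Picard rank one.

## 1. Introduction

Let $X=\{F=0\}\subset\mathbf P^n$, with $n\ge2$, be a smooth hypersurface of degree $d\ge4$ and hyperplane class $H$. Let $\mathscr M$ be the moduli space of smooth degree $d$ hypersurfaces in $\mathbf P^{n-1}$ up to projective equivalence. We ask three questions about the moduli map
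$$\mu\colon |H|_{\rm sm}\longrightarrow\mathscr M .$$

**(Properness)** When is $\mu$ a finite morphism?

**(Contracted locus)** How large and how numerous are its positive-dimensional fibres?

**(Isotriviality)** Which hypersurfaces can occur infinitely often as sections?

Harris, Mazur and Pandharipande [HMP] asked whether $\mu$ is generically finite. This was proved for general $X$ in [OV] and for $d\ge n+3$ in [PRT]. Beauville [Bea] related the question to the weak Lefschetz property. After further progress in [BP], Boij, Migliore, Miró-Roig and Nagel [BMMN] settled it for all $d\ge4$ and $n\ge3$. These results concern the general section.

For all smooth sections, Faro and Gounelas [FG] proved that $\mu$ is unramified when $n\ge3$ and $X$ is general. Chen and Gounelas [CG] proved quasi-finiteness for a base point free ample generator on a non-uniruled surface of Picard rank one. Here we impose no condition on $X$ or on the section.

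Put $e=d-1$. For $1\le k\le n$, variables $x_1,\dots,x_k$ and $y=(y_1,\dots,y_{n-k})$, and a smooth form $q(y)$ of degree $d$, set
$$\varphi=x_1x_2^e+x_2x_3^e+\dots+x_{k-1}x_k^e+q(y).$$
Give $x_i$ the weight $w_i=(-1)^{i-1}e^{k-i}$ and $y$ the weight $0$, so that $\varphi$ has weight $0$. A hypersurface is *of chain type* if, in suitable coordinates, its equation is such a $\varphi$ plus monomials of negative weight. For $k=1$ this means a cone over a smooth hypersurface.

**Theorem A.** *Let $X$ be any smooth hypersurface of degree $d\ge4$.*

1. *The map $\mu$ is finite if and only if no hyperplane section of $X$ is of chain type.*
2. *Every fibre of $\mu$ has dimension at most one.*
3. *If $d\ge5$, all but finitely many fibres of $\mu$ are finite.*

Our second theorem identifies the sections lying on the contracted curves.

**Theorem B.** *Let $Y\subset\mathbf P^{n-1}$ be a smooth hypersurface of degree $d\ge7$. The following are equivalent.*

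1. *Some smooth hypersurface in $\mathbf P^n$ has infinitely many hyperplane sections projectively equivalent to $Y$.*
2. *For some $k\ge1$ and suitable coordinates, $Y$ has equation*
$$x_1^d+x_1x_2^{d-1}+\dots+x_{k-1}x_k^{d-1}+q(y)=0 .$$

In the terminology of [KS], the equation of $Y$ has a Fermat or chain polynomial as a direct summand. Both degree bounds are sharp: Theorem A(3) fails for $d=4$ (Example 4.4), and Theorem B fails for $d=6$ (Example 6.1).

For a polarised K3 surface $(S,H)$, let $\mu_m$ denote the moduli map on $|mH|_{\rm sm}$.

**Theorem C.**

1. *A genus two curve is isomorphic to infinitely many members of $|H|$ on some polarised K3 surface of degree two if and only if it is one of*
$$w^2=x^6+1,\qquad w^2=x^5+1,\qquad w^2=x^5+x .$$
2. *If a K3 surface of Picard rank one is dominated by a product $C\times D$ of smooth curves, then $g(C)\ge14$. In particular, $\mu_m$ is quasi-finite in Picard rank one for $(H^2,m)=(2,2),(2,3),(4,2)$.*

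These three pairs are listed as open in [FG, §2], and a treatment by Chen, Dutta and Gounelas is announced in [CG, §3.1]. Part (2) extends to surfaces with real multiplication a bound that [CG] credits to Moonen. It does not settle the conjecture that a very general K3 surface is not dominated by a product of curves.

Studying isotrivial families through their singular limits is the approach of [FG, §4], which uses Aluffi and Faber's work on orbits of plane curves. Weighted blow-ups were used to resolve $\mu$ for line sections in [CL] and [Pat]. Hypersurfaces with isolated singularities and a one-parameter symmetry, such as $\varphi=0$, were studied in [dPW]. Our starting point is an inequality of Benoist [Ben], which we apply simultaneously to the singular limit and the smooth limit of a family.

Section 2 collects background. Section 3 classifies the singular sections with a smooth limit and proves Theorem A(1) and (2). Section 4 analyses a contracted curve near such a section and proves Theorem A(3). Section 5 proves Theorem B by a global argument on the curve. Section 6 treats K3 surfaces.

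**Notation.** We work over $\mathbf C$. The zero form in no variables counts as smooth. We write $J_q$ for the Jacobian ideal of $q$, $\langle y\rangle$ for the span of the $y_i$, $v_i$ for the coordinate vector dual to $x_i$, and $\partial_v$ for the derivative along $v$. The partials of a smooth form of degree $d$ are a regular sequence, so they have no nonzero syzygy with coefficients of degree less than $e$.

## 2. Background results

The Gauss map of $X$ is finite. Hence every hyperplane section has finitely many singular points, the dual variety $X^\vee$ is a hypersurface, and $|H|_{\rm sm}$ is affine.

**Lemma 2.1.** *Only finitely many hyperplane sections of $X$ have a point of multiplicity at least $3$. If $n\ge3$ and $X$ is general, there are none.*

*Proof.* At such a point the differential of the Gauss map vanishes. A curve of such points would be contracted, which is impossible. For general $X$, the vanishing imposes $\binom n2>n-1$ conditions on a point of $X$. ∎

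Let $K$ be the field of Puiseux series in $t$ and $\mathscr O$ its valuation ring. A form over $\mathscr O$ is called *integral*, and a bar denotes reduction. Smooth hypersurfaces are stable, so $\mathscr M$ is an affine geometric quotient [MFK]. Arcs in $\mathscr M$ lift after a ramified base change. Thus a smooth form $f$ over $K$ has limit $[g]\in\mathscr M$ if and only if $f\circ N$ is integral with reduction $g$ for some $N\in\mathrm{GL}_n(K)$.

The following is a case of [Ben, Lemme 3.2]; see also [Mor].

**Lemma 2.2.** *Let $f$ be a form of degree $d$ in variables $z_1,\dots,z_n$ of weights $r_1\ge\dots\ge r_n$.*

(a) *If $f$ is smooth and all its monomials have weight $\ge0$, then $er_i+r_{n+1-i}\ge0$ for $1\le i\le n$.*

(b) *If $f$ has finitely many singular points and all its monomials have weight $\le0$, then $er_i+r_{n+2-i}\le0$ for $2\le i\le n$.*

*Proof.* If (a) fails, then $\partial_lf$ vanishes on $\{z_1=\dots=z_{i-1}=0\}=\mathbf P^{n-i}$ for all $l\ge n+1-i$. The other $n-i$ partials have a common zero there. If (b) fails, then $\partial_lf$ vanishes on $\{z_{i+1}=\dots=z_n=0\}=\mathbf P^{i-1}$ for all $l\le n+2-i$. The other $i-2$ partials vanish on a curve there. ∎

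## 3. Sections with a smooth limit

### 3.1. The singular limit

**Proposition 3.1.** *Let $f$ be an integral form of degree $d$ in $n$ variables such that $\bar f$ has finitely many singular points. Suppose that $f\circ N$ is integral with smooth reduction for some $N\in\mathrm{GL}_n(K)\smallsetminus\mathrm{GL}_n(\mathscr O)$. Then $\bar f$ is of chain type.*

*Proof.* By the elementary divisor theorem, we may change coordinates over $\mathscr O$ and assume
$$f(z)=g(t^{r_1}z_1,\dots,t^{r_n}z_n),$$
where $g$ is integral, $\bar g$ is smooth, and $r_1\ge\dots\ge r_n$ are not all zero. Give $z_i$ the weight $r_i$. The monomials of $\bar g$ have weight $\ge0$, those of $\bar f$ have weight $\le0$, and the parts of weight zero agree.

Lemma 2.2 gives $r_i\ge0$ when $2i\le n+1$, and $r_i\le0$ when $2i\ge n+2$. Rename $z_1,z_n,z_2,z_{n-1},\dots$ as $x_1,x_2,x_3,x_4,\dots$, with weights $u_1,u_2,\dots$. The two sets of inequalities then interlace:
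$$(-1)^{i-1}u_i\ge0,\qquad |u_i|\ge e|u_{i+1}| .$$
In particular $u_1>0$. Suppose the first variable of a degree $d$ monomial is $x_i$, with $u_i\ne0$. Then the weight of the monomial has the sign of $u_i$, except that $x_ix_{i+1}^e$ may have weight zero.

Let $h\ge0$ be maximal such that, for all $i\le h$, we have $u_{2i-1}\neq0$ and $x_{2i-1}x_{2i}^e$ occurs in $\bar f$. These monomials have weight zero, so $u_{2i}\ne0$. Put $k=2h+1$ if $2h<n$ and $u_{2h+1}\ne0$, and $k=2h$ otherwise. Write $y$ for the variables after $x_k$. Then
$$\bar f=\sum_{i=1}^h\Big(c_ix_{2i-1}x_{2i}^e+x_{2i}\,p_i(x_{2i},\dots,x_k,y)\Big)+q(y),\qquad c_i\ne0 .$$
On $\{x_2=x_4=\dots=x_{2h}=0\}$, the singular locus of $\bar f$ is cut out by $p_1,\dots,p_h$ and the partials of $q$.

If $2i+1\le k$, then $x_{2i+1}^e$ occurs in $p_i$. Otherwise $p_1,\dots,p_{i-1}$ would cut out a positive-dimensional set of singular points in the $\mathbf P^i$ spanned by $v_1,v_3,\dots,v_{2i+1}$. So every monomial $x_{i-1}x_i^e$ with $2\le i\le k$ occurs in $\bar f$, and we can scale its coefficient to $1$. Apart from these monomials and $q$, all terms have negative weight for the weights $w_i$.

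It remains to show that $q$ is smooth. Suppose it is singular at $y^*$. If $k$ is odd, then $p_1,\dots,p_h$ cut out a positive-dimensional set of singular points of $\bar f$ in the $\mathbf P^{h+1}$ spanned by $v_1,v_3,\dots,v_k,y^*$. This is a contradiction.

If $k$ is even, the variables $y$ have weight zero, so $\bar g-q\in(x_1,x_3,\dots,x_{k-1})$. On the $\mathbf P^h$ spanned by $v_2,v_4,\dots,v_k,y^*$, at most $h$ partials of $\bar g$ are nonzero. They have a common zero, again a contradiction. ∎

In an equation of chain type, $x_1$ occurs at most linearly. So the hypersurface has multiplicity at least $e\ge3$ at $v_1$. By Lemma 2.1, $X$ has finitely many sections of chain type.

### 3.2. The smooth limit

For a linear form $L\neq0$ in $x_1,\dots,x_k,y$, put
$$g_L=\varphi+x_1^eL .$$

**Lemma 3.2.** *The form $g_L$ has finitely many singular points, all of multiplicity two. It is smooth for $L=x_1$, and singular for $L=x_i$ with $1<i<k$.*

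*Proof.* The only singular point of $\varphi$ is $v_1$. Along $x_1=0$ the gradients of $g_L$ and $\varphi$ agree, so the singular locus of $g_L$ misses a hyperplane and is finite. On the chart $x_1=1$, the two forms have the same second derivatives. These vanish simultaneously only at $v_1$, where $g_L$ has multiplicity at most one.

For $L=x_1$, the equations $x_i\partial_ig_L=0$ for $i=k,\dots,1$ force $x_1=0$, so $g_L$ is smooth. For $L=x_i$ with $1<i<k$, the point $v_1+\zeta v_{i+1}$ with $\zeta^e=-1$ is singular. ∎

Let $H_0=\{x_0=0\}$ cut out a section of chain type. Since $X$ is smooth at $v_1$, the monomial $x_0x_1^e$ occurs in $F$, and we scale its coefficient to $1$. Give $x_0$ the weight $w_0=-e^k$. Every other monomial containing $x_0$ has negative weight, so
$$F=\Phi+\sum_{i\ge1}F_i,\qquad \Phi=x_0x_1^e+\varphi,$$
with $F_i$ of weight $-i$. Put
$$D_s=\operatorname{diag}(s^{-w_0},\dots,s^{-w_k},1,\dots,1),\qquad \iota_L(x,y)=(L,x,y).$$
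If $L=\sum_wL^{(w)}$ is the decomposition by weights, put $s*L=\sum_w s^{e^k+w}L^{(w)}$. All these exponents are positive, and $g_{c*L}$ is equivalent to $g_L$ for $c\in\mathbf C^*$. The map $D_s\iota_L$ parametrises the hyperplane $x_0=s*L$, and
$$G_{s,L}:=F\circ D_s\iota_L=g_L+\sum_{i\ge1}s^i\,F_i\circ\iota_L. \tag{3.1}$$
Every nonconstant arc of hyperplanes centred at $H_0$ has the form $x_0=s*L$, with $s\ne0$ of positive order, $L$ integral, and $L_0:=\bar L\ne0$.

**Proposition 3.3.** *The sections along this arc have a limit in $\mathscr M$ if and only if $g_{L_0}$ is smooth, and then the limit is $[g_{L_0}]$. If $G_{s,L}\circ N$ is integral with smooth reduction, then $N\in\mathrm{GL}_n(\mathscr O)$.*

*Proof.* The reduction of $G_{s,L}$ is $g_{L_0}$. By Lemma 3.2 it has finitely many singular points and is not of chain type. Apply Proposition 3.1. ∎

*Proof of Theorem A(1) and (2).* Source and target are affine, so $\mu$ is finite if and only if it is proper. Properness fails exactly when some arc in $|H|_{\rm sm}$ has its centre on $X^\vee$ and has a limit in $\mathscr M$. By Proposition 3.1, the centre of such an arc is of chain type. Conversely, at a section of chain type, the arc $x_0=t*x_1$ has the smooth limit $g_{x_1}$. This proves (1).

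The closure of a fibre component of dimension at least two meets $X^\vee$ in infinitely many points. Each is the centre of an arc in the fibre, hence of chain type. This contradicts Lemma 2.1. ∎

In particular, $\mu$ is finite when $n\ge3$ and $X$ is general. It is also unramified in that case, by [FG, Theorem B].

## 4. Contracted curves

Assume now that $d\ge5$. We first normalise the coordinates at each section $H_0$ of chain type.

Let $F_j$ be the first nonzero term in the expansion of $F-\Phi$. It exists because $\Phi$ is singular. If $F_j\in J_\Phi$, then $F_j=\theta\Phi$ for a linear vector field $\theta$ of weight $-j$. The coordinate change $\exp(-\theta)$ preserves $x_0$, which has the lowest weight, and increases $j$. Since the weights are bounded, we may assume $F_j\notin J_\Phi$.

Modulo $J_\Phi$ we have $x_1^e\equiv0$ and $x_i^e\equiv-e\,x_{i-2}x_{i-1}^{e-1}$ for $2\le i\le k$. These relations reduce any degree $d$ monomial of nonzero weight to a multiple of one in which $x_1,\dots,x_k$ have exponents less than $e$. By uniqueness of digits in base $-e$, the weight then determines the exponents of $x_0,\dots,x_k$. Hence
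$$F_j\equiv x_0^a\,x_1^{\alpha_1}\cdots x_k^{\alpha_k}\,m(y)\pmod{J_\Phi},\qquad \alpha_i\le e-1,\quad m\notin J_q. \tag{4.1}$$
The data $j,a,\alpha,m$ are now fixed for each $H_0$.

Let $T$ be a curve contracted by $\mu$ to $[g]$, where $g$ is a form on $U=\mathbf C^n$. Consider the variety of linear maps $M\colon U\to\mathbf C^{n+1}$ with $F\circ M=g$. They are injective because $g$ is not a cone. Choose a curve of such maps whose images dominate $T$, and let $\widetilde T$ be its smooth projective model.

Then $M$ is a nonconstant meromorphic matrix on $\widetilde T$, so it has poles. At a pole, the image of $M$ tends to a hyperplane $H_0$ of chain type, by Proposition 3.1. By Proposition 3.3, there are coordinates $x_1,\dots,x_k,y$ on $U$, depending on the pole, in which
$$g=g_{L_0},\qquad M=D_s\,\iota_L\,C^{-1},\qquad C\in\mathrm{GL}_n(\mathscr O),\quad \bar C=1. \tag{4.2}$$

**Lemma 4.1.** *Suppose that $L_0\notin\mathbf Cx_1$ at a pole. Then we can arrange $L=L_0+O(s^j)$ and $C=1+O(s^j)$, and one of the following holds.*

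(a) *$L_0\in\langle y\rangle$ and $L_0^am\in J_q$.*

(b) *$k\ge2$ and $L_0\in\mathbf Cx_k$.*

(c) *$d=5$, $k=2$, and $L_0=c_1x_1+c_2x_2$ with $c_1c_2\ne0$ and $\binom a3c_1^3=4c_2^4$.*

*In cases* (a) *and* (b)*, we have $j\ge(e-3)e^{k-1}$.*

*Proof.* In this proof, substitute $x_0=L_0$. The image $I$ of the degree $d$ part of $J_\Phi$ consists of the forms
$$\sum_{i=1}^kx_i^{d-2}Q_i+\sum_rB_r\,\partial_{y_r}q,\qquad Q_i=A_{i-1}x_i+eA_ix_{i-1}, \tag{4.3}$$
where the $A_i$ and $B_r$ are linear.

Let $W_i$ be the span of the degree $d$ monomials divisible by $x_i^{d-2}$. Let $W_y$ be the span of those of degree at least $d-1$ in $y$. Since $d\ge5$, no two of these spaces share a monomial. Also, $x_{i-1}$ and $x_i$ are linearly independent for every $i$, so
$$Q_i=0\ \Longrightarrow\ A_i=cx_i\ \text{ and }\ A_{i-1}=-ecx_{i-1}\ \text{ for some } c\in\mathbf C. \tag{4.4}$$

*Step 1: the first-order equation.* We may replace $(s,L)$ by $(sc,c^{-1}*L)$ with $\bar c=1$. We use this to make one coefficient of $L$, nonzero in $L_0$, constant.

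Let $\epsilon$ be an element of least order among $s^j$ and the coefficients of $L-L_0$ and $C-1$. Subtract $g$ from the identity $G_{s,L}=g\circ C$, divide by $\epsilon$, and reduce. By (3.1),
$$x_1^eL'+\kappa\,F_j(L_0,x,y)=\theta g ,$$
where $\kappa\in\mathbf C$, the linear form $L'$ and the linear vector field $\theta$ are not all zero. The form $\theta g-x_1^eL'$ is (4.3) with $A_i=\theta(x_i)$ for $i\ge1$, $B_r=\theta(y_r)$, and $A_0=\theta(L_0)-L'$.

Suppose $\kappa=0$. Then all $Q_i$ and $B_r$ vanish. By (4.4), there is a constant $c$ with
$$\theta=c\sum w_ix_i\partial_i,\qquad L'=c\sum_w(e^k+w)L_0^{(w)} .$$
Our normalisation forces $c=0$, a contradiction. So $\kappa\ne0$. This gives the estimates for $L$ and $C$, and shows that
$$R:=L_0^a\,x_1^{\alpha_1}\cdots x_k^{\alpha_k}\,m(y)\in I .$$
Write $R$ in the form (4.3).

*Step 2: $R$ lies in one of the spaces $W_i$, $W_y$.* By Lemma 3.2, $L_0$ is not proportional to $x_i$ for any $i<k$.

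- Suppose $R\in W_y$. Then $R$ vanishes in $\mathbf C[x]\otimes\mathbf C[y]/J_q$. In this ring each $x_i$ is a nonzerodivisor, and so is $L_0$ unless $L_0\in\langle y\rangle$. Since $m\notin J_q$, we are in case (a), with $a\ge1$ and $\sum\alpha_i\le1$. Hence $j\ge e^k-e^{k-1}$.
- Suppose $R\in W_i$ with $i<k$. Then $\alpha_i=e-1$ and $x_i\nmid Q_i$. But $Q_{i+1}=0$ gives $x_i\mid A_i$, so $x_i\mid Q_i$, a contradiction.
- Suppose $R\in W_k$ and $k=1$. Then $\alpha_1=e-1$, and $a\ge1$ because the weight is negative. Since $x_0x_1^{e-1}\in J_\Phi$, this contradicts $F_j\notin J_\Phi$.
- Suppose $R\in W_k$ and $k\ge2$. Then $Q_{k-1}=0$ gives $x_{k-1}\mid Q_k$, so $\alpha_{k-1}\ge1$. Since $x_{k-1}x_k^{e-1}\in J_\Phi$, we get $\alpha_k\le e-2$. Hence $a\ge1$ and $x_k\mid L_0$, which is case (b). Moreover $\sum_{i<k}\alpha_i\le2$, so $j\ge e^k-2e^{k-1}-(e-2)\ge(e-3)e^{k-1}$.

*Step 3: the remaining case.* Grade by the degree in each $x_i$ and the total degree in $y$. Each nonzero component of $R$ lies in one of the spaces $W_i$, $W_y$. We can pass between any two components by repeatedly replacing one factor, a component of $L_0$, by another.

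If $R$ lies in no single space, some such step changes the space. Counting degrees, this forces $d=5$, and the step goes from $x_i^3x_l^2$ to $x_i^2x_l^3$, say with $l<i$. A third component of $L_0$ would produce a term in none of the spaces. So $R$ is a binary form in $x_i,x_l$.

Now $Q_i$ contains $x_l^2$ and $Q_l$ contains $x_i^2$. Since $Q_r\in(x_r,x_{r-1})$ for $r\ge2$, we get $(l,i)=(1,2)$. If $k\ge3$, then $Q_3=0$ would give $x_2\mid Q_2$, so $k=2$.

Write $L_0=c_1x_1+c_2x_2$. The coefficients of $x_2^2$ in $Q_1$ and $Q_2$ are $4c_2A_1(v_2)$ and $A_1(v_2)$. The first is nonzero, so $x_2^5$ occurs in $R$, and $R$ is a multiple of $L_0^ax_2^{5-a}$. Comparing the two coefficients gives (c). ∎

**Lemma 4.2.** *Let $m\notin J_q$ be a form with $a+\deg m\le d$. Then only finitely many $[L]\in\mathbf P\langle y\rangle$ satisfy $L^am\in J_q$.*

*Proof.* We use induction on $a$; the case $a=0$ is clear. Suppose there is a curve of solutions. Let $L$ be a general point of it and $L'$ a tangent direction, and put $b=L^{a-1}m$. Differentiating shows that $L'b\in J_q$. Write
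$$Lb=\sum B_r\partial_rq,\qquad L'b=\sum B'_r\partial_rq ,$$
with coefficients of degree at most one. The syzygy $(L'B_r-LB_r')_r$ has degree at most $2<e$, so it vanishes. Thus $L\mid B_r$ for all $r$, and $b\in J_q$. This contradicts the induction hypothesis. ∎

*Proof of Theorem A(3).* Every positive-dimensional fibre lies over a point $[g_{L_0}]$ arising from a pole. There are finitely many $H_0$. For each of them, Lemmas 4.1 and 4.2 leave finitely many $L_0$ up to the action $*$ of $\mathbf C^*$. ∎

This gives an analogue, for all smooth hypersurfaces, of the codimension bound in [FG, §6].

**Corollary 4.3.** *Let $n\ge3$, $d\ge5$ and $1\le r\le n-1$. The smooth sections $Y$ with $h^0(Y,T_X|_Y)\ge r$ have codimension at least $r$ in $|H|$.*

*Proof.* The space $H^0(Y,T_X|_Y)$ is the kernel of the differential of the map to the moduli stack ([Bea], [FG, §3]). So a component $Z$ of this locus has $\dim\mu(Z)\le n-r$. By Theorem A, either $\dim Z=\dim\mu(Z)$ or $Z$ is a curve. ∎

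The case $r=1$ recovers the maximal variation theorem of [BMMN] for $d\ge5$.

**Example 4.4.** Let $F=F'(x_0,x_1,x_2)+q(y)$ be a smooth quartic. The hyperplanes $a_0x_0+a_1x_1+a_2x_2=0$ cut out the sum of $q$ and a binary quartic, which has one modulus. So a plane in $|H|$ is swept out by contracted curves, and Theorem A(3) fails for $d=4$.

## 5. Hypersurfaces of degree at least seven

If $Y$ has the equation $g_{x_1}$ of Theorem B(2), take $F=x_0^d+g_{x_1}$. The hyperplane $x_0=tx_1$ cuts out $g_{(1+t^d)x_1}$, which is equivalent to $g_{x_1}$ whenever $t^d\ne-1$. This proves that (2) implies (1), in every degree.

For the converse, let $d\ge7$ and keep the notation of Section 4. It suffices to find a pole with $L_0\in\mathbf Cx_1$. **We assume that there is none**, and derive a contradiction.

Call a pole a *tail* in case (a) of Lemma 4.1, and a *loop* in case (b). For a loop, rescale $s$ so that $L_0=x_k$. At every pole we have $j\ge3e^{k-1}$. For $v\in U$, the coordinates of $Mv$ near the pole are
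$$s^{e^k}\big(L_0(v)+O(s^j)\big),\qquad s^{-w_i}\big(x_i(v)+O(s^j)\big),\qquad y(v)+O(s^j). \tag{5.1}$$

### 5.1. Comparing the poles

The pairs $(v_i,x_i)$ for $1\le i\le k$, taken up to scalars, are called the *vertices* of the pole.

**Lemma 5.1.** *Fix a pole. A vertex $(v,\xi)$ of any other pole is either a vertex of the fixed pole, or satisfies $x_1(v)=\dots=x_k(v)=0$ and $\xi\in\langle y\rangle$.*

*Proof.* We have $\partial_v^2g=\xi^{e-2}\eta$ for a nonzero linear form $\eta$. In the coordinates of the fixed pole,
$$\partial_v^2g=\sum_ix_i^{e-2}\ell_i+\partial_v^2q ,$$
where $\ell_i$ is linear, and is nonzero exactly when $x_i(v)\ne0$. If all $x_i(v)$ vanish, then $\xi\in\langle y\rangle$.

Suppose $x_i(v)\ne0$. The other summands have degree at most one in $x_i$. Differentiating twice in $x_i$ shows that $\xi^{e-4}$ divides $x_i^{e-4}$ times a nonzero linear form. Since $e-4\ge2$, the form $\xi$ is proportional to $x_i$. So $i$ is unique, and $x_i$ divides $\partial_v^2q$. Hence $\partial_v^2q=0$. Since $q$ is smooth, $y(v)=0$, and $v$ is proportional to $v_i$. ∎

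So the distinct vertices $(v_a,\xi_a)$ of all the poles can be scaled to satisfy $\xi_a(v_b)=\delta_{ab}$. Then
$$U=\langle v_a\rangle_a\oplus U_0,\qquad U_0=\bigcap_a\ker\xi_a .$$
By (5.1), $M|_{U_0}$ has no poles, so it is constant. The first expression in (5.1) then shows that every $L_0$ vanishes on $U_0$.

The restriction of $\partial_{v_a}g$ to $\{\xi_a=0\}$ is either zero or a nonzero multiple of $\xi_b^e$ for a unique vertex $b$. In the second case we call $b$ the *successor* of $a$. At a pole, the successor of $x_i$ is $x_{i+1}$ for $i<k$. The successor of $x_k$ is $x_1$ for a loop, and does not exist for a tail.

**Lemma 5.2.** *There are no tails.*

*Proof.* Take a tail with $k$ maximal. Since $L_0\ne0$ vanishes on $U_0$, there is a vertex $(v,\xi)$ of some pole $P'$ with $L_0(v)\ne0$. As $L_0\in\langle y\rangle$, this is not a vertex of our tail. So Lemma 5.1 gives $x_i(v)=0$ for all $i$, and $\xi\in\langle y\rangle$.

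The restriction of $\partial_vg$ to $y=0$ is $L_0(v)x_1^e$. By Lemma 5.1, the successor of $(v,\xi)$ is therefore $x_1$. Following successors, $x_1,\dots,x_k$ are vertices of $P'$, and $x_k$ has no successor. So $P'$ is a longer tail, a contradiction. ∎

Thus all poles are loops. Taking the predecessor defines a permutation $\pi$ of the vertices without fixed points. After scaling,
$$g=\sum_a\xi_{\pi a}\,\xi_a^e+q_0,$$
where $q_0$ is a form on $U_0$.

### 5.2. The derivative of the family

Let $\mathscr H\subset\mathscr O_{\widetilde T}^{\,n+1}$ be the bundle of hyperplanes and $\mathscr Q$ the quotient line bundle. Reducing $dM$ modulo $\mathscr H$ gives a nonzero meromorphic section $\lambda$ of $U^*\otimes\mathscr Q\otimes\omega_{\widetilde T}$. It vanishes on $U_0$.

For $u\in\ker\lambda$, define $Au$ by $dM(u)=M(Au)$. Differentiating $F\circ M=g$ gives
$$(\partial_{Au}\,g)(u)=0\qquad\text{for all }u\in\ker\lambda. \tag{5.2}$$
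At a pole, trivialise $\mathscr Q$ by the equation $x_0-s*L$. Differentiating (4.2) gives
$$\lambda=s^{e^k}\big((e^k+w_k)x_k+O(s^j)\big)\frac{ds}s,\qquad A=\Big(-\sum_i w_i\,v_i\otimes x_i+O(s^j)\Big)\frac{ds}s, \tag{5.3}$$
where the second formula holds on $\ker\lambda$.

The point $[\lambda]\in\mathbf P(U^*)$ is not constant. Otherwise all poles would have the same last vertex, hence the same vertices in the same order. By (5.1), $Mv_2$ would then be regular everywhere and vanish at the poles. So $Mv_2=0$, contradicting the injectivity of $M$.

Write $\lambda=\sum\lambda_a\xi_a$, and let $\Sigma$ be the set of $a$ with $\lambda_a\not\equiv0$. We have just shown that $|\Sigma|\ge2$.

**Lemma 5.3.** *The set $\Sigma$ is a cycle of $\pi$ of length two.*

*Proof.* Work at a general point of $\widetilde T$, and restrict all forms to the hyperplane $\lambda=0$ in $\langle v_a\rangle_a$. Put $A_a=\xi_a\circ A$. These forms are not all zero, by (5.3) applied to a vector near $v_1$. Equation (5.2) reads
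$$\sum_a\xi_a^{d-2}Q_a=0,\qquad Q_a=A_{\pi a}\xi_a+eA_a\xi_{\pi a}. \tag{5.4}$$
For $a\notin\Sigma$, comparing degrees in $\xi_a$ gives $Q_a=0$. If $Q_a=0$ and $\xi_a,\xi_{\pi a}$ are independent, then $A_a$ and $A_{\pi a}$ are multiples of $\xi_a$ and $\xi_{\pi a}$ respectively.

Suppose the lemma is false. It is enough to show that $A_a=c_a\xi_a$ for every $a$. Indeed, (5.4) then becomes
$$\sum_a(c_{\pi a}+ec_a)\,\xi_{\pi a}\xi_a^e=0 .$$
These monomials are linearly independent on $\lambda=0$, because $\Sigma$ is not a cycle of length two. So $c_{\pi a}=-ec_a$ for all $a$. Going round each cycle gives $c_a=0$, a contradiction.

*Case $|\Sigma|=2$.* The equations $Q_a=0$ for $a\notin\Sigma$ give the claim for every $A_b$, with one possible exception: $\Sigma=\{a,b\}$, $b=\pi a$ and $\pi b\notin\Sigma$. In that case $\xi_a$ is proportional to $\xi_b$, so $\xi_b\mid Q_a$. By (5.4), $\xi_b\mid Q_b$, and therefore $\xi_b\mid A_b$.

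*Case $|\Sigma|\ge3$.* It suffices to show that $Q_a=0$ for all $a\in\Sigma$. Consider the algebra
$$\mathbf C[\xi_b: b\in\Sigma\smallsetminus\{a\}]\big/(\xi_b^{d-2})_b ,$$
in which $\xi_a$ is a linear form with all coefficients nonzero. By Stanley's strong Lefschetz theorem for monomial complete intersections [St], multiplication by $\xi_a^{d-2}$ is injective in degree $i$ whenever
$$2i+d-2\le(|\Sigma|-1)(d-3).$$
Apply this to (5.4), after expanding in the variables outside $\Sigma$. We get $Q_a=0$ unless $|\Sigma|=3$ and $d=7$. In that case we get that the $Q_a$ involve only the variables in $\Sigma$.

In this last case write $\Sigma=\{a,b,c\}$ and $X_a=\lambda_a\xi_a$, and likewise for $b$ and $c$. Then $X_a+X_b+X_c=0$. A direct calculation shows that the solutions of (5.4) are
$$Q_a=\kappa\lambda_a^5\,(2X_a^2-7X_bX_c)$$
and its permutations, with a single constant $\kappa$.

Suppose $\kappa\ne0$. Since $Q_a\in(\xi_a,\xi_{\pi a})$, the set $\Sigma$ is a cycle, say with $b=\pi a$ and $a=\pi c$. At the point $(X_a,X_b,X_c)=(0,1,-1)$ we find
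$$7\kappa\lambda_a^5=Q_a=6A_a/\lambda_b,\qquad 2\kappa\lambda_c^5=Q_c=-A_a/\lambda_c .$$
So $7\lambda_a^5\lambda_b=-12\lambda_c^6$. Multiplying the three cyclic versions gives $7^3=-12^3$, which is absurd. ∎

### 5.3. Proof of Theorem B

By (5.3) and Lemma 5.3, every pole has $k=2$, and its two vertices are those of $\Sigma$. Call them $1$ and $2$. Put
$$U_1=\langle v_1,v_2\rangle,\qquad \beta=\xi_1\xi_2^e+\xi_1^e\xi_2 .$$
We use the following notation.

- $\gamma$ is the genus of $\widetilde T$, and $p$ is the number of poles.
- $\delta=\sum\operatorname{ord}(s)>0$, summed over the poles.
- $z$ is the number of zeros of $\lambda$ away from the poles, counted with multiplicity.
- $\nu$ is the degree of the nonconstant map $[\lambda]\colon\widetilde T\to\mathbf P^1$.

At a pole, the section $\det M$ of $\det\mathscr H$ has the order of $s^{-(e-1)}$. Elsewhere it has no zeros or poles. So $\deg\mathscr Q=(e-1)\delta$. By (5.3), $\lambda$ vanishes to order $e^2\operatorname{ord}(s)-1$ at each pole. Therefore
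$$2\gamma-2+p-z=\nu+(e^2-e+1)\delta. \tag{5.5}$$

Let $\mathscr N\subset U_1\otimes\mathscr O_{\widetilde T}$ be the kernel of $[\lambda]$, a line bundle of degree $-\nu$. Let $\mathscr N'\subset U_1\otimes\mathscr O_{\widetilde T}$ be the kernel of $d\beta(u)$, where $u$ spans $\mathscr N$. Since $\beta$ is smooth, $\deg\mathscr N'=-e\nu$. By (5.2) and (5.3), the $U_1$-component of $A$ is a nonzero map
$$\mathscr N\longrightarrow\mathscr N'\otimes\omega_{\widetilde T}$$
with at most simple poles at the $p$ poles of $M$.

At the other zeros of $\lambda$, this map vanishes to at least the same order as $\lambda$. To see this, write locally $dM=M\tilde A+\lambda\,u_0$, with $u_0$ transverse to $\mathscr H$. Then
$$\tilde Ag=-\lambda\cdot(\partial_{u_0}F)\circ M ,$$
and the linear map $\tilde A\mapsto\tilde Ag$ is injective.

It follows that $2\gamma-2+p-z\ge(e-1)\nu$. With (5.5), this gives
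$$(e-2)\nu\le(e^2-e+1)\delta .$$
On the other hand, by (5.3), at each pole $[\lambda]$ takes the value $[\xi_1]$ or $[\xi_2]$ with multiplicity at least $j\operatorname{ord}(s)\ge3e\operatorname{ord}(s)$. So $2\nu\ge3e\delta$. Together these give
$$3e(e-2)\le2(e^2-e+1),$$
which is false for $e\ge6$. This contradiction proves Theorem B. ∎

## 6. Low degree K3s

### 6.1. Degree two

A polarised K3 surface of degree two with a smooth member of $|H|$ is a double plane branched along a smooth sextic $B$. Its map $\mu_1$ is the map $\mu$ for $B$, with $n=2$ and $d=6$.

By (4.2) and Lemma 4.1, a binary sextic that occurs infinitely often is equivalent to one of
$$x_1^6+y^6,\qquad x_1^5y+y^6,\qquad x_1^6+x_1x_2^5,\qquad x_1^5x_2+x_1x_2^5 .$$
The middle two are equivalent, so we obtain the three curves of Theorem C(1). The first two curves occur, by the construction at the start of Section 5. The next example realises the third and completes the proof.

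**Example 6.1.** Let $B$ be the Hessian of the Klein quartic, the smooth sextic
$$x_0x_1^5+x_1x_2^5+x_2x_0^5-5x_0^2x_1^2x_2^2=0 .$$
It is invariant under Klein's group of order $168$. In these coordinates the group is unitary and stable under complex conjugation [El]. So it also preserves the quartic
$$T=\{a_0^3a_1+a_1^3a_2+a_2^3a_0=0\}$$
in the dual plane.

The line $H_0=\{x_0=0\}$ lies on $T$, has an orbit of $24$ points, and cuts out $x_1x_2^5$. Near $H_0$, the lines of $T$ are $x_0=\tau x_2+O(\tau^3)x_1$, where $\tau$ is a local parameter. In the notation of §3.2, $s^{24}=\tau$ and $L_0=x_2$. The limit is therefore the smooth sextic $x_1^5x_2+x_1x_2^5$.

The substitution $D_s$ has determinant $s^{-4}$ on $(x_1,x_2)$. So the discriminant of the section has the order of $s^{4\cdot30}=\tau^5$. Since $24\cdot5=120=\deg T\cdot\deg B^\vee$, the curve $T$ meets $B^\vee$ only in the orbit of $H_0$. Thus $\mu$ extends to a morphism from the complete curve $T$ to the affine variety $\mathscr M$, and is constant on $T$.

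The form $x_1^5x_2+x_1x_2^5$ is equivalent to neither $x_1^6+y^6$ nor $x_1^6+x_1x_2^5$. So Theorem B fails for $d=6$.

### 6.2. Degree four

A reduced plane quartic is of chain type exactly when it has a point of multiplicity four, or a triple point whose tangent cone is a triple line. By Theorem A, the map $\mu_1$ of a smooth quartic surface, of any Picard rank, is finite if and only if no plane section has such a point. Its fibres always have dimension at most one. The cuspidal quartic that obstructs the geometric argument of [FG, §4.2.1] is the case $k=2$.

### 6.3. Picard rank one

The following argument uses Hodge groups in the manner of Schoen [Sch]. When $E=\mathbf Q$ below, it gives the bound of Moonen recorded in [CG, §3.1].

*Proof of Theorem C(2).* The rational transcendental lattice $V$ of $S$ is an irreducible Hodge structure of rank $21$. It embeds in $H^1(C)\otimes H^1(D)$.

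By Zarhin [Z], its endomorphism field $E$ is totally real, because the rank is odd. Its Hodge Lie algebra $\mathfrak h$ satisfies
$$\mathfrak h_{\mathbf C}=\bigoplus_{\sigma\colon E\to\mathbf R}\mathfrak h_\sigma,\qquad \mathfrak h_\sigma\cong\mathfrak{so}_\ell .$$
With $r=[E:\mathbf Q]$, the possibilities are $(r,\ell)=(1,21),(3,7),(7,3)$. The Hodge Lie algebra of $H^1(C)\oplus H^1(D)$ is reductive and surjects onto $\mathfrak h$, so it has $\mathfrak h$ as a direct factor.

The Hodge grading has a nonzero component in exactly one factor $\mathfrak h_{\sigma_0}$. This component has eigenvalues $1,0,-1$ on the standard representation. On $H^1$ the grading has only two eigenvalues, differing by one. So every irreducible $\mathfrak h_{\sigma_0}$-constituent of $H^1(C)$ or $H^1(D)$ is trivial or the spin representation.

The standard representation occurs in the tensor product, so the spin representation occurs in $H^1(C)$. By Galois conjugation,
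$$H^1(C,\mathbf C)=\bigoplus_I\Big(\bigotimes_{\sigma\in I}\mathbf S_\sigma\Big)^{\oplus n_I},$$
where $I$ runs over sets of embeddings of $E$, and $\mathbf S_\sigma$ is the spin representation, of dimension $1024$, $8$ or $2$ respectively. The multiplicities $n_I$ are Galois invariant, and $n_I\ne0$ for some nonempty $I$.

If $r=1$, then $g(C)\ge512$. If $r=3$ or $7$, we claim that $g(C)\ge r\dim\mathbf S_\sigma$, which is $24$ or $14$.

Suppose some $I$ with $|I|\ge2$ occurs. Since $r$ is prime, either $I$ consists of all the embeddings or it has at least $r$ conjugates. Counting dimensions gives the claim.

Otherwise, take $\sigma\ne\sigma_0$. The $\mathbf S_\sigma$-isotypic component is defined over $\mathbf R$, and the Hodge grading commutes with $\mathfrak h_\sigma$. So this component splits into two conjugate $\mathfrak h_\sigma$-stable parts. Hence $n_{\{\sigma\}}\ge2$, and the claim follows from Galois invariance.

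Finally, a curve contracted by $\mu_m$ gives, after a finite base change, a dominant rational map $C\times D\dashrightarrow S$ with $C\in|mH|$. The three pairs in the theorem have genus $5$, $10$ and $9$. ∎

**Remark 6.2.** Large genus and large Clifford index do not by themselves imply quasi-finiteness. On the Fermat quartic surface, fix distinct $a_0,\dots,a_3$ and consider the curves
$$C_t=\Big\{\sum x_i^4=\sum\frac{a_i}{1+ta_i}\,x_i^4=0\Big\}\in|4H| .$$
For general $t$ they are smooth of genus $33$, and they move with $t$. Rescaling each $x_i$ by a fourth root of $1+ta_i$ identifies $C_t$ with $C_0$. So the finiteness statement of [CDS, 8.6], in the form quoted in [CG, §3.1], needs a further hypothesis. We have not used it.

**Remark 6.3.** Theorem B classifies the sections, but not the ambient hypersurfaces or the contracted curves. These curves need not be lines, even in large degree. The image of $(u^d+1)(v^d+1)=2$ in $\operatorname{Sym}^2\mathbf P^1=\mathbf P^2$ is a smooth curve of degree $d$. The lines $u=\text{const}$ form a conic in the dual plane, and a general one cuts out a binary Fermat form. We leave open the classification of the ambient hypersurfaces, and the exact analogue of Theorem B for $d=4,5,6$.

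## References

[Bea] A. Beauville, *Maximal variation of linear systems*, arXiv:2511.22329.

[Ben] O. Benoist, *Quelques espaces de modules d'intersections complètes lisses qui sont quasi-projectifs*, J. Eur. Math. Soc. 16 (2014).

[BMMN] M. Boij, J. Migliore, R. M. Miró-Roig, U. Nagel, *Lefschetz properties of complete intersections and maximal variation of hyperplane sections*, arXiv:2610.25521.

[BP] D. Bricalli, G. P. Pirola, *On the maximal variation problem and Lefschetz pencils*, arXiv:2606.27893.

[CDS] C. Ciliberto, T. Dedieu, E. Sernesi, *Wahl maps and extensions of canonical curves and K3 surfaces*, J. Reine Angew. Math. 761 (2020).

[CG] X. Chen, F. Gounelas, *Isotrivial smooth curves on surfaces*, arXiv:2607.19256.

[CL] C. Cadman, R. Laza, *Counting the hyperplane sections with fixed invariants of a plane quintic*, Adv. Geom. 8 (2008).

[dPW] A. du Plessis, C. T. C. Wall, *Hypersurfaces with isolated singularities with symmetry*, Contemp. Math. 459 (2008).

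[El] N. Elkies, *The Klein quartic in number theory*, in The Eightfold Way, MSRI Publ. 35 (1999).

[FG] D. Faro, F. Gounelas, *Ramification of the moduli map for hyperplane sections of K3s and hypersurfaces*, arXiv:2609.29501.

[HMP] J. Harris, B. Mazur, R. Pandharipande, *Hypersurfaces of low degree*, Duke Math. J. 95 (1998).

[KS] M. Kreuzer, H. Skarke, *On the classification of quasihomogeneous functions*, Comm. Math. Phys. 150 (1992).

[MFK] D. Mumford, J. Fogarty, F. Kirwan, *Geometric Invariant Theory*, 3rd ed., Springer, 1994.

[Mor] T. Mordant, *A note on the semistability of singular projective hypersurfaces*, arXiv:2312.09774.

[OV] M. van Opstall, R. Veliche, *Variation of hyperplane sections*, arXiv:math/0602137.

[Pat] A. Patel, *Moduli of linear sections of a general hypersurface*, arXiv:1605.01788.

[PRT] A. Patel, E. Riedl, D. Tseng, *Moduli of linear slices of high degree hypersurfaces*, arXiv:2005.03689.

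[Sch] C. Schoen, *Varieties dominated by product varieties*, Internat. J. Math. 7 (1996).

[St] R. Stanley, *Weyl groups, the hard Lefschetz theorem, and the Sperner property*, SIAM J. Algebraic Discrete Methods 1 (1980).

[Z] Yu. Zarhin, *Hodge groups of K3 surfaces*, J. Reine Angew. Math. 341 (1983).
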